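# On Exchangeability and the Exact Tradeoff of Coded Caching with Linear Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coded caching with $N$ files and $K$ users, where the caches hold arbitrary linear functions of the library and the delivery is unrestricted. We prove that the scheme of Maddah-Ali and Niesen is exactly optimal, at every cache size $M$, whenever $N\ge K(K+1)/2$. For larger $N$, an optimal cache cannot code across files. For all $N$ and $K$, we show that the same scheme is optimal within a factor $1+\min\{2/M,(K-1)/N\}$. The proofs make the users and the files exchangeable, and then pass from one requested file to the whole library.

**Keywords:** coded caching, conditional independence, exchangeability, linear placement.

## 1 Introduction

In coded caching, a server holds $N$ files, and each of $K$ users fills a cache of $M$ files' worth of data before the demands are known. Every user then requests a file, and one broadcast must satisfy them all. Maddah-Ali and Niesen [13] showed that a broadcast of $(K-t)/(t+1)$ files suffices when $t=KM/N$ is an integer. Whether this can be improved for a large library is a central question of the subject.

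If the caches hold plain pieces of files, their scheme is optimal for $N\ge K$ [18, 19]. Coded caches can do better when $N\le K$ [5, 9, 17], and these improvements all use linear functions of the library. For unrestricted caches, the tradeoff is known for $K=2$, and for $K=3$ with $N\ge6$ [16]. The closest work to ours is that of Yu, Maddah-Ali and Avestimehr [20], who determine it within a factor $2.00884$. Their bounds are exact for $t\le1$ once $N\ge K(K+1)/2$. As $N\to\infty$, they also become exact for $t$ above roughly $K/2$, which completes the curve for $K\le5$.

However, the problem has remained open even for linear placement. To our knowledge, the exact results specific to this class concern three users [3, 12]. In this paper, we settle it for every $K$ and every $M$ when $N\ge K(K+1)/2$. We also show that, for all $N$ and $K$, the possible multiplicative gain from linear placement vanishes as $M$ grows. The encoder and decoders used in the delivery may be nonlinear. We do not treat nonlinear caches.

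One step of our proof resembles an argument of Sadeghi [15, Proposition 3] for finitely exchangeable vectors. A swap that fixes the conditioning set carries an independence statement about one element to every other element. The composition property then joins these statements. In our setting, the swap exchanges the requested file with an unrequested one and a subadditivity inequality replaces composition. Applied to conditional entropy, this is essentially the method of [20]. We apply it to a family of weighted entropies, and we control the error made in composing.

Section 2 contains the definitions and the properties of these weighted entropies. Section 3 derives the consequences of exchangeability. Section 4 proves the main results, Theorems 1 and 2, and Section 5 discusses what remains open. One technical proof is deferred to Appendix A.

## 2 Definitions and preliminary results

### 2.1 Caching schemes

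Let $G$ be a non-trivial finite abelian group, such as a vector space over a finite field. All logarithms and entropies are to base $|G|$. For a finite abelian group $F$, we write $\dim F=\log|F|$. The *library* $W=(W_1,\dots,W_N)$ is uniform on $V=G^N$, and $w_n:V\to G$ is the $n$th projection. For $A\subseteq[N]$, let $V_A$ be the subgroup of elements vanishing outside $A$.

A *scheme with linear placement*, with memory $M\in[0,N]$ and rate $R$, consists of the following:

1. homomorphisms $z_1,\dots,z_K$ on $V$, each taking at most $|G|^M$ values, where user $i$ stores $Z_i=z_i(W)$;
2. for every *demand* $d\in[N]^K$, an arbitrary function $X_d$ on $V$ taking at most $|G|^R$ values;
3. for every $d$ and $i$, an arbitrary decoder that estimates $W_{d_i}$ from $(X_d(W),Z_i)$.

The scheme has *error* $\varepsilon<1$ if, for every $d$, all users decode correctly with probability at least $1-\varepsilon$. We write
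$$L_i=\ker z_i,\qquad \bar R=R-\log(1-\varepsilon).$$
Let $R_{\rm lin}(M)$ be the infimum of the rates of such schemes with memory $M$ and error zero, over all $G$.

**Lemma 1.** *For every demand $d$, there is a set $\Omega\subseteq V$ with $\log|\Omega|\ge N-\bar R$ such that, for each $i$, two elements of $\Omega$ that are congruent modulo $L_i$ are congruent modulo $L_i\cap\ker w_{d_i}$.*

*Proof.* Partition the correctly decoded libraries by the value of $X_d$, and let $\Omega$ be a largest part. On $\Omega$, the value of $z_i$ determines that of $w_{d_i}$. ∎

For $1\le\ell\le K$, define the affine function $r_\ell$ by
$$\binom{\ell+1}2r_\ell(M)=K\ell-\binom\ell2-\binom{K+1}2\frac MN.\tag{2.1}$$
Its graph passes through $(tN/K,\,(K-t)/(t+1))$ for $t=\ell-1$ and $t=\ell$. Since $(K-t)/(t+1)$ is convex in $t$, the piecewise linear curve through these points for $t=0,\dots,K$ is
$$R_{\rm MN}(M)=\max_{1\le\ell\le K}r_\ell(M).$$

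The following achievability result is the only outside result that we need.

**Proposition 1** ([13]). *For all $N$, $K$ and $M\in[0,N]$, it holds that $R_{\rm lin}(M)\le R_{\rm MN}(M)$.*

### 2.2 Weighted entropies and their properties

Let $U,L_1,\dots,L_s$ be any subgroups of a finite abelian group, and write $\mathbf L=(L_1,\dots,L_s)$. For an integer $\lambda\ge0$, define
$$\varphi_\lambda(U;\mathbf L)=\max_{F\le U}\Big\{(\lambda-s)\dim F+\sum_{i=1}^s\dim(F\cap L_i)\Big\}.\tag{2.2}$$
This depends on $L_i$ only through $L_i\cap U$. For the kernels of the caches, $\varphi_1(V;\mathbf L)=H(W\mid Z_1,\dots,Z_s)$.

Sums, intersections and products of lists are taken entrywise. We write $\mathbf L[i\to L]$ for the list with its $i$th entry replaced by $L$.

**Lemma 2.** *The following hold:*

1. *$\varphi_\lambda$ is non-negative, and is non-decreasing in $U$ and in each entry. Moreover, $\varphi_0=0$, and $\varphi_\lambda(U;\varnothing)=\lambda\dim U$.*
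2. *Appending an entry that contains $U$ does not change $\varphi_\lambda$. Replacing an entry by a subgroup of index at most $|G|^c$ lowers $\varphi_\lambda$ by at most $c$. For $\lambda\ge1$, we have $\varphi_\lambda(U;\mathbf L,0)=\varphi_{\lambda-1}(U;\mathbf L)$.*
3. *$\varphi_\lambda(U;\mathbf L)+\varphi_\lambda(U';\mathbf L')\le\varphi_\lambda(U+U';\mathbf L+\mathbf L')+\varphi_\lambda(U\cap U';\mathbf L\cap\mathbf L')$.*
4. *$\varphi_\lambda(U\times U';\mathbf L\times\mathbf L')=\varphi_\lambda(U;\mathbf L)+\varphi_\lambda(U';\mathbf L')$.*

*Proof.* 1. and 2. are immediate from (2.2).

To prove 3., let $F$ and $F'$ attain the maxima on the left, and use $F+F'$ and $F\cap F'$ on the right. We have $\dim F+\dim F'=\dim(F+F')+\dim(F\cap F')$. The same identity applies to $F\cap L_i$ and $F'\cap L_i'$. Their sum lies in $(F+F')\cap(L_i+L_i')$, and their intersection is $(F\cap F')\cap(L_i\cap L_i')$.

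In 4., product subgroups give "$\ge$". Conversely, for $F\le U\times U'$, let $F_1\le U$ and $F_2\le U'$ be the kernel and image of its projection to $U'$. Then $\dim F=\dim F_1+\dim F_2$. The same projection gives
$$\dim(F\cap(L_i\times L_i'))\le\dim(F_1\cap L_i)+\dim(F_2\cap L_i').\qquad∎$$

When $U$ and the entries of $\mathbf L$ are replaced by subgroups, we call the decrease in $\varphi_\lambda$ the *loss* of the replacement. Parts 1 and 3, with induction, give our substitute for composition.

**Corollary 1.** *The loss of the intersection of finitely many replacements is at most the sum of their losses.*

For a random element $\xi$ of the group, put
$$J_{\mathbf L}(\xi)=\lambda H(\xi)-\sum_{i=1}^sH(\xi\bmod L_i).$$
We write $J_{\mathbf L}(\xi\mid Y)$ for the same expression with all entropies conditional on $Y$. If $\xi$ is uniform on a coset of $F$, then $J_{\mathbf L}(\xi)$ is the expression maximized in (2.2).

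The next lemma identifies $\varphi_\lambda$ as an entropic Brascamp–Lieb constant [4]. It is known that subgroups are extremal for such constants [2, 6]. We include a proof by the doubling method; compare [8, 10, 11].

**Lemma 3.** *The following hold:*

1. *If $\xi$ and $\zeta$ are independent, then $J_{\mathbf L}(\xi)+J_{\mathbf L}(\zeta)\le J_{\mathbf L}(\xi+\zeta)+J_{\mathbf L}(\xi\mid\xi+\zeta)$.*
2. *If $\xi$ takes values in one coset of $U$, then $J_{\mathbf L}(\xi)\le\varphi_\lambda(U;\mathbf L)$.*

*Proof.* 1. For any homomorphism $q$,
$$H(q\xi)+H(q\zeta)=H(q\xi+q\zeta)+H(q\xi\mid q\xi+q\zeta)\ge H(q(\xi+\zeta))+H(q\xi\mid\xi+\zeta).$$
Equality holds when $q$ is the identity. Apply this to the identity and to each quotient by $L_i$.

2. By translation, we may assume that $\xi\in U$. By compactness, we can choose a maximizer $\xi$ of $J_{\mathbf L}$ on $U$ with the largest possible entropy. Let $\xi'$ be an independent copy.

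The conditional term in 1. is at most the maximum, so $\xi+\xi'$ is also a maximizer. Hence $I(\xi+\xi';\xi')=H(\xi+\xi')-H(\xi)\le0$. The law of $\xi+y$ is therefore the same for all $y$ in the support of $\xi$. Thus $\xi$ is uniform on a coset of the subgroup generated by the differences of its support points. ∎

## 3 Results for exchangeable users and files

We first compare one file with the whole library. Fix $\lambda\ge1$, a set $A$ of $m\ge1$ files, and a list $\mathbf L$ of $s$ subgroups of $V$. Define
$$\begin{aligned}
\delta_{i,n}&=\varphi_\lambda(V_A;\mathbf L)-\varphi_\lambda(V_A;\mathbf L[i\to L_i\cap\ker w_n]),\\
\tau_i&=\sum_{n\in A}\delta_{i,n}-\big\{\varphi_\lambda(V_A;\mathbf L)-\varphi_\lambda(V_A;\mathbf L[i\to0])\big\},\\
\tau&=(m-1)\varphi_\lambda(V_A;\mathbf L)-\sum_{n\in A}\varphi_\lambda(V_{A\setminus\{n\}};\mathbf L).
\end{aligned}$$
Thus $\tau_i$ is the error made in composing the losses $\delta_{i,n}$, and $\tau$ is the error made in composing the losses from deleting files. For $\lambda=1$, both measure the failure of the files in $A$ to be independent given the caches and the other files.

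**Proposition 2.** *The following hold:*

1. *$\tau\ge0$, and $\tau_i\ge0$ for every $i$.*
2. *$\tau\le\tau_1+\dots+\tau_s$.*

*Proof.* The subgroups $V_{A\setminus\{n\}}=V_A\cap\ker w_n$, for $n\in A$, have trivial intersection. Also, $\varphi_\lambda(0;\mathbf L)=0$. Hence 1. follows from Corollary 1. Part 2 is proved in Appendix A. ∎

Now let $N\ge K$, and consider a scheme with linear placement. Relabel its users and its files by independent uniform permutations, as is customary [16, 20]. Each outcome is a scheme with the same $M$ and $\bar R$. The kernels $(L_1,\dots,L_K)$ become an exchangeable vector, whose law is also invariant under permutations of the files.

Let $\mathbb E$ denote expectation over the relabeling, and put $V_s=V_{\{s,\dots,N\}}$. Define
$$a_s(\lambda)=\frac{\mathbb E\,\varphi_\lambda(V_s;L_1,\dots,L_s)}{N-s+1}\quad(1\le s\le K),$$
$$b_s(\lambda)=\frac{\mathbb E\,\varphi_\lambda(V_{s+1};L_1,\dots,L_s)}{N-s}\quad(0\le s<K).$$
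Notice that $b_0(\lambda)=\lambda$ and $b_s(0)=0$. For $\lambda\ge1$ and $1\le s\le K$, let
$$\delta_s(\lambda)=\mathbb E\big[\varphi_\lambda(V_s;L_1,\dots,L_s)-\varphi_\lambda(V_s;L_1,\dots,L_{s-1},L_s\cap\ker w_s)\big],$$
and define $\eta_s(\lambda)$ by
$$\delta_s(\lambda)=a_s(\lambda)-b_{s-1}(\lambda-1)+\eta_s(\lambda).\tag{3.1}$$

**Proposition 3.** *For $\lambda\ge1$, the following hold:*

1. *$\eta_s(\lambda)\ge0$ for $1\le s\le K$.*
2. *$0\le a_s(\lambda)-b_s(\lambda)\le s\,\eta_s(\lambda)/(N-s)$ for $1\le s<K$.*
3. *$(\lambda-a_{s+1}(\lambda))/(s+1)\le(\lambda-b_s(\lambda))/s$ for $1\le s<K$.*

*Proof.* Take $A=\{s,\dots,N\}$, $m=N-s+1$ and $\mathbf L=(L_1,\dots,L_s)$. Swapping file $s$ with a file $n\in A$ fixes $A$. Swapping user $s$ with a user $i\le s$ fixes the set of users involved. Therefore $\mathbb E\,\delta_{i,n}=\delta_s(\lambda)$ for all such $i$ and $n$. The same swaps, together with Lemma 2(2), give
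$$\mathbb E\,\tau_i=m\,\eta_s(\lambda),\qquad \mathbb E\,\tau=m(m-1)\big(a_s(\lambda)-b_s(\lambda)\big),$$
the latter for $s<K$. Now 1. and 2. follow from Proposition 2.

To prove 3., let $g(j)=\mathbb E\,\varphi_\lambda(V_{s+1};L_1,\dots,L_j)/(N-s)$. Apply Lemma 2(3) to the lists
$$(L_1,\dots,L_{j-1},L_j,V)\quad\text{and}\quad(L_1,\dots,L_{j-1},V,L_{j+1}).$$
By exchangeability, this gives $2g(j)\le g(j-1)+g(j+1)$. Thus $\lambda-g(j)$ is concave and vanishes at $j=0$, so $(\lambda-g(j))/j$ is non-increasing. Finally, $g(s)=b_s(\lambda)$ and $g(s+1)=a_{s+1}(\lambda)$. ∎

## 4 Results for caching schemes

### 4.1 A bound for a single demand

The following bound holds for each scheme and each demand, without averaging. For $\lambda=1$, it is the usual acyclic bound of index coding [1, 20].

**Proposition 4.** *Fix a demand $d$, and put $L_i'=L_i\cap\ker w_{d_i}$. For every chain of subgroups $V=U_0\ge U_1\ge\dots\ge U_K$ and every $\lambda\ge1$,*
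$$\lambda\bar R\ge\sum_{s=1}^K\big[\varphi_\lambda(U_s;L_1',\dots,L_{s-1}',L_s)-\varphi_\lambda(U_s;L_1',\dots,L_s')\big].\tag{4.1}$$

*Proof.* Let $\Omega$ be as in Lemma 1. Let $\psi(U;\mathbf L)$ be the maximum of $J_{\mathbf L}(\xi)$ over all $\xi$ supported in the intersection of $\Omega$ with some coset of $U$. Put $\Delta=\varphi_\lambda-\psi$. Lemma 3(2) gives $\Delta\ge0$. In addition,
$$\Delta(V;\varnothing)=\lambda(N-\log|\Omega|)\le\lambda\bar R.$$

First, we show that, for $U'\le U$ and any subgroup $L$,
$$\Delta(U';\mathbf L,L)\le\Delta(U;\mathbf L).\tag{4.2}$$
Let $\xi$ attain $\psi(U;\mathbf L)$. Let $\zeta$ be independent of $\xi$ and uniform on a subgroup attaining $\varphi_\lambda(U';\mathbf L,L)$. Given $\xi+\zeta=y$, the element $\xi$ lies in $\Omega\cap(y+U')$. Moreover,
$$H(\xi\bmod L\mid\xi+\zeta)=H(\zeta\bmod L\mid\xi+\zeta)\le H(\zeta\bmod L).$$
Since $\xi+\zeta$ takes values in one coset of $U$, Lemma 3 yields
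$$\begin{aligned}
\psi(U';\mathbf L,L)&\ge J_{\mathbf L}(\xi\mid\xi+\zeta)-H(\zeta\bmod L)\\
&\ge J_{\mathbf L}(\xi)+\big[J_{\mathbf L}(\zeta)-H(\zeta\bmod L)\big]-J_{\mathbf L}(\xi+\zeta)\\
&\ge\psi(U;\mathbf L)+\varphi_\lambda(U';\mathbf L,L)-\varphi_\lambda(U;\mathbf L).
\end{aligned}$$
This is (4.2).

On $\Omega$, the classes modulo $L_s$ and modulo $L_s'$ determine each other. Hence replacing the entry $L_s$ by $L_s'$ leaves $\psi$ unchanged. The $s$th summand in (4.1) therefore equals
$$\Delta(U_s;L_1',\dots,L_{s-1}',L_s)-\Delta(U_s;L_1',\dots,L_s').$$
By (4.2), this is at most
$$\Delta(U_{s-1};L_1',\dots,L_{s-1}')-\Delta(U_s;L_1',\dots,L_s').$$
These bounds telescope to at most $\Delta(V;\varnothing)$. ∎

**Example 1.** Let $K=6\le N$ and $G=\mathbb F_7^3$. Choose six linear forms on $G$, any three of which are independent. User $i$ stores the $i$th form of every file, so that $M=N/3$. For one file and $s$ users, (2.2) equals $(\lambda-s/3)_+$. By Lemma 2(4), for distinct requests and $U_s=V$, the $s$th summand in (4.1) is
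$$(\lambda-s/3)_+-(\lambda-1-(s-1)/3)_+.$$
The acyclic bound, $\lambda=1$, gives only $\bar R\ge1$. The choice $\lambda=3$ gives $\bar R\ge4/3=R_{\rm MN}(N/3)$.

### 4.2 The large library case

We now sum (4.1) over $\lambda$. The resulting cancellation resembles the iterated intersection arguments used for regenerating codes [7, 14]. Put $c_K=1$ and
$$c_s=1-\frac{\binom{K+1}2-\binom{s+1}2}{N-s}\qquad(1\le s<K).$$

**Proposition 5.** *If $N\ge K$ and $1\le\ell\le K$, then*
$$\binom{\ell+1}2\big(\bar R-r_\ell(M)\big)\ge\sum_{s=1}^Kc_s\,\eta_s(\ell).$$

*Proof.* Apply Proposition 4 to each relabeled scheme, with $d_s=s$ and $U_s=V_s$. For $j<s$, we have $L_j'\cap V_s=L_j\cap V_s$. Taking expectations thus gives $\lambda\bar R\ge\sum_s\delta_s(\lambda)$.

Sum this over $\lambda=1,\dots,\ell$, substitute (3.1), and discard the non-negative terms $\eta_s(\lambda)$ with $\lambda<\ell$. We obtain
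$$\binom{\ell+1}2\bar R\ge\sum_{s=1}^K\big(a_s(\ell)+\eta_s(\ell)\big)+\sum_{\lambda=1}^{\ell-1}\Big[\sum_{s=1}^Ka_s(\lambda)-\sum_{s=0}^{K-1}b_s(\lambda)\Big].$$
Each bracket is at least $-b_0(\lambda)=-\lambda$, by Proposition 3(2) and $a_K(\lambda)\ge0$. Writing $a_s(\ell)=\ell-su_s$, we have
$$\binom{\ell+1}2\bar R\ge K\ell-\binom\ell2-\sum_{s=1}^Ksu_s+\sum_{s=1}^K\eta_s(\ell).\tag{4.3}$$

Lemma 2(2) gives $u_1\le M/N$. Parts 3 and 2 of Proposition 3 give
$$u_{s+1}\le\frac{\ell-b_s(\ell)}s\le u_s+\frac{\eta_s(\ell)}{N-s}.$$
Consequently,
$$\sum_{s=1}^Ksu_s\le\binom{K+1}2\frac MN+\sum_{s=1}^{K-1}\frac{\binom{K+1}2-\binom{s+1}2}{N-s}\,\eta_s(\ell).$$
Substituting this in (4.3) and using (2.1) proves the result. ∎

**Theorem 1.** *Let $N\ge K(K+1)/2$. Every scheme with linear placement, memory $M$, rate $R$ and error $\varepsilon<1$ satisfies*
$$R\ge R_{\rm MN}(M)-\log_{|G|}\frac1{1-\varepsilon}.$$
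*In particular, $R_{\rm lin}(M)=R_{\rm MN}(M)$ for every $M\in[0,N]$.*

*Proof.* Since $\binom{s+1}2\ge s$, the assumption implies that every $c_s$ is non-negative. Propositions 3(1) and 5 then give $\bar R\ge r_\ell(M)$ for all $\ell$. The last statement follows from Proposition 1. ∎

For fixed $\varepsilon<1$, the correction term tends to zero with increasing file length. The theorem is thus also a strong converse. Moreover, equality constrains the independence structure of the placement.

**Corollary 2.** *Let $N>K(K+1)/2$. If a scheme with linear placement and error zero has rate $R_{\rm MN}(M)$, then $W_1,\dots,W_N$ are mutually independent given $Z_i$, for every $i$.*

*Proof.* Choose $\ell$ with $r_\ell(M)=R_{\rm MN}(M)$. Since $c_1>0$, Proposition 5 forces $\eta_1(\ell)=0$. For a single entry, $\varphi_\ell(V;L)=(\ell-1)N+\dim L$. Therefore, in the original labeling,
$$N\eta_1(\ell)=\frac1K\sum_{i=1}^K\Big[\sum_{n=1}^NH(W_n\mid Z_i)-H(W\mid Z_i)\Big].$$
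Every bracket is non-negative, so all of them vanish. ∎

In other words, each $L_i$ is the product of its projections, and each cache is equivalent to separate functions of the separate files.

### 4.3 The general library case

For arbitrary $N$ and $K$, we randomize the demands independently and keep the whole library throughout.

**Proposition 6.** *For all $N$, $K$ and $1\le\ell\le K$,*
$$\Big(N-1+\frac{2K}{\ell+1}\Big)\bar R\ge N\,r_\ell(M)\qquad\text{and}\qquad(N-1)\bar R\ge N\,r_\ell(M+1).$$

*Proof.* Let $d_1,\dots,d_K$ be independent and uniform on $[N]$, and take $U_s=V$ in Proposition 4. Let $e_s(\lambda)\in[0,1]$ be the expectation of the $s$th summand in (4.1). Let $p_s(\lambda)$ be the expectation of $\varphi_\lambda(V;L_1',\dots,L_s')$.

The list $(L_1',\dots,L_{s-1}',L_s)$ does not depend on $d_s$. The inequality $\tau_s\ge0$ for this list, with $A=[N]$, therefore gives
$$Ne_s(\lambda)\ge p_s(\lambda)+e_s(\lambda)-p_{s-1}(\lambda-1).$$
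Sum over $s\le K$ and $\lambda\le\ell$. Since $p_0(\lambda)=\lambda N$, $p_s(0)=0$ and $p_K(\lambda)\ge0$, Proposition 4 yields
$$(N-1)\binom{\ell+1}2\bar R\ge\sum_{s=1}^Kp_s(\ell)-\binom\ell2N.$$

By Lemma 2(2), $p_s(\ell)+e_s(\ell)\ge p_{s-1}(\ell)-M$. Hence
$$p_s(\ell)\ge\ell N-sM-\sum_{j\le s}e_j(\ell).$$
The last sum is at most $\ell\bar R$, and also at most $s$. With (2.1), these two estimates give the two inequalities. ∎

**Theorem 2.** *For all $N$, $K$ and $M\in[0,N]$,*
$$\frac{R_{\rm MN}(M)}{1+\min\{2/M,\,(K-1)/N\}}\le R_{\rm lin}(M)\le R_{\rm MN}(M),$$
*where $2/0=\infty$. In addition, $R_{\rm lin}(M)\ge R_{\rm MN}(M+1)$ for $M\le N-1$.*

*Proof.* Take $\ell=\max\{1,\lceil KM/N\rceil\}$, so that $r_\ell(M)=R_{\rm MN}(M)$. Then $2K/(\ell+1)\le\min\{2N/M,K\}$, and the first statement follows from Propositions 1 and 6. The second follows from Proposition 6 for $N\ge2$, and is trivial for $N=1$. ∎

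## 5 Summary and discussion

We have determined the memory–rate tradeoff under linear placement for every number of users, provided that $N\ge K(K+1)/2$. In this range, caching plain pieces of files is optimal, even if the delivery is nonlinear. For smaller libraries, linear coding in the caches is never worth more than one additional file of memory for the scheme of [13].

Some condition on $N$ is necessary. For $N=K=2$ and $M=1/2$, a linear placement achieves rate $1$ [13], whereas $R_{\rm MN}(1/2)=5/4$. Our threshold is therefore sharp for $K=2$. We do not claim that it is sharp for larger $K$, and we have not determined the exact tradeoff below it.

The tradeoff for unrestricted placements also remains open. Our proof adds two random libraries, in Lemma 3 and Proposition 4, and it needs the caches to respect this addition. By Theorem 1, any scheme that improves on [13] for a large library must use a nonlinear placement.

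## Appendix A: Proof of Proposition 2(2)

We omit the subscript $\lambda$, and first treat a group with two direct summands.

**Lemma 4.** *Let $U=U'\oplus U''$, and let the entries of $\mathbf L$ be subgroups of $U$. Write $f_i(L)=\varphi(U;\mathbf L[i\to L])$. Then*
$$\varphi(U;\mathbf L)-\varphi(U';\mathbf L)-\varphi(U'';\mathbf L)\le\sum_{i=1}^s\big[f_i(L_i)+f_i(0)-f_i(L_i\cap U')-f_i(L_i\cap U'')\big].$$

*Proof.* Put $L_i^0=(L_i\cap U')\oplus(L_i\cap U'')$. By Lemma 2(3), the $i$th bracket is at least $f_i(L_i)-f_i(L_i^0)$. By Corollary 1, the sum of these losses is at least $\varphi(U;\mathbf L)-\varphi(U;\mathbf L^0)$. Finally, Lemma 2(4) gives $\varphi(U;\mathbf L^0)=\varphi(U';\mathbf L)+\varphi(U'';\mathbf L)$. ∎

*Proof of Proposition 2(2).* We may assume that $A=[m]$ and that every $L_i$ lies in $V_A$. Write
$$\Phi=\varphi(V_A;\mathbf L),\qquad\Phi_i=\varphi(V_A;\mathbf L[i\to0]).$$
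We apply Lemma 4 to the group $U=(V_A)^m$ and the list $(L_1^m,\dots,L_s^m)$, with
$$U'=\prod_{n=1}^mV_{A\setminus\{n\}},\qquad U''=\{(v,\dots,v):v\in V_A\}.$$
These subgroups intersect trivially, and their dimensions add up to $m^2$. Hence $U=U'\oplus U''$.

By Lemma 2(4), and since $U''\cong V_A$, the left side in Lemma 4 is
$$m\Phi-\sum_n\varphi(V_{A\setminus\{n\}};\mathbf L)-\Phi=\tau.$$
By Lemma 2(4) again, the first three values of $f_i$ in the $i$th bracket are $m\Phi$, $m\Phi_i$ and $m\Phi-\sum_n\delta_{i,n}$.

For the fourth value, use the automorphism
$$(v_1,\dots,v_m)\mapsto(v_1,v_2-v_1,\dots,v_m-v_1).$$
It preserves every $L_j^m$, and maps $L_i^m\cap U''$ onto $L_i\times0\times\dots\times0$. The fourth value is therefore $\Phi+(m-1)\Phi_i$. Thus the $i$th bracket equals $\sum_n\delta_{i,n}-(\Phi-\Phi_i)=\tau_i$. ∎
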